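\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\pe}{\mathsf e}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

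\title{Amenable Groups on Which Fourier Series\\
Diverge in Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a two-generator solvable group $\Gamma$ such that, for every
$p\neq2$ and every exhaustion of $\Gamma$ by finite sets, the Fourier partial
sum operators fail to be uniformly bounded on the noncommutative space
$L^p(\widehat\Gamma)$. In particular, no enumeration of $\Gamma$ is a Schauder
basis of $L^p(\widehat\Gamma)$, even after grouping terms. The same holds for a
finitely presented elementary amenable group, for a group of intermediate
growth, and for the topological full group of every Cantor minimal system. We
also determine exactly which countable locally finite groups can be enumerated
as a Schauder basis of their $L^p$-space.
\end{abstract}

\section*{Introduction}

For $f\in L^p(\mathbb T)$ with $1<p<\infty$, the theorem of M.~Riesz gives
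\[
 \sum_{k=-N}^{N}\widehat f(k)e^{ik\theta}\longrightarrow f
 \qquad\text{in }L^p(\mathbb T).
\]
Thus the characters, listed in the order $0,1,-1,2,-2,\ldots$, form a Schauder
basis. The characters of $\mathbb T^d$ and of the Vilenkin groups \cite{Yo76}
can also be listed as a basis. The order has to be chosen with care: on
$\mathbb T^2$, summation over squares converges, whereas summation over discs
fails for every $p\neq2$ \cite{Fe71}.

The same problem makes sense for every countable group $\Gamma$. Let $\lambda$
be the left regular representation, and let $L^p(\widehat\Gamma)$ be the
noncommutative $L^p$-space of the group von Neumann algebra. A finite set
$A\subset\Gamma$ defines the partial sum
\[
 P_Ax=\sum_{g\in A}\widehat x(g)\lambda_g .
\]
By an \emph{exhaustion} we mean an increasing sequence $(A_k)$ of finite sets
with union $\Gamma$. Is there an exhaustion for which $P_{A_k}x\to x$ for all
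$x\in L^p(\widehat\Gamma)$?

Amenable groups are the natural candidates for a positive answer. F\o lner sets
provide finitely supported, completely contractive Fourier multipliers tending
to the identity. These play the role of the Fej\'er means, and the only issue is
whether their weights can be replaced by zeros and ones. To our knowledge this
has been open. We show that the answer is negative, already for solvable
groups.

The relevant invariant is the \emph{summation constant}
\begin{equation}\label{eq:kappa}
 \kappa_p(\Gamma)=\sup_{F}\ \inf_{A\supset F}
 \big\|P_A:L^p(\widehat\Gamma)\to L^p(\widehat\Gamma)\big\|,
\end{equation}
where $F$ and $A$ range over the nonempty finite subsets of $\Gamma$. Using
completely bounded norms instead, we obtain $\kappa_p^{\cb}(\Gamma)$. If
$\kappa_p(\Gamma)=\infty$, then $\|P_{A_k}\|\to\infty$ along every exhaustion.
By the Banach--Steinhaus theorem, each exhaustion then has
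$\sup_k\|P_{A_k}x\|_p=\infty$ for a dense $G_\delta$ set of elements $x$.

\paragraph{Theorem A: divergence along every exhaustion
(Theorem~\ref{thm:main} and Section~\ref{subsec:examples}).}
The equality $\kappa_p(\Gamma)=\infty$ holds for all $1\leq p<\infty$,
$p\neq2$, for each of the following amenable groups:
\begin{enumerate}[label=\textup{(\roman*)}]
\item a two-generator solvable group of derived length at most $5$;
\item a finitely generated group of intermediate growth;
\item a finitely presented elementary amenable group;
\item the topological full group of any Cantor minimal system, and its
      commutator subgroup.
\end{enumerate}
The last class contains finitely generated simple groups.

\medskip

The source of divergence is a sequence of virtually abelian groups. For a prime
$q$, let $Q_q$ be the group of maps $a\mapsto ta+b$ of $\F_q$ with $t\neq0$,
and put
\[
 G_q=\Z^{\F_q}\rtimes Q_q,
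\]
where $Q_q$ permutes the coordinates. For $1<p<\infty$, summation over cubes
shows that $\kappa_p^{\cb}(G_q)$ is finite. However, no choice of finite sets
gives a bound independent of $q$.

\paragraph{Theorem B: a lower bound for crystallographic groups
(Theorem~\ref{thm:crystal} and Corollary~\ref{cor:orderable}).}
For $1\leq p<\infty$, $p\neq2$, and every prime $q$,
\[
 \kappa_p^{\cb}(G_q)\geq\frac1{30}\,(q-1)^{\frac12\left|\frac1p-\frac12\right|}.
\]
Moreover, there is a two-generator left-orderable solvable group whose constant
$\kappa_p^{\cb}$ is infinite for all such $p$.

\medskip

The proof compares multiplication on the left with multiplication on the right.
Write $A\subset G_q$ as a union of fibers $E_\gamma\gamma$, where
$E_\gamma\subset\Z^{\F_q}$ and $\gamma\in Q_q$. Given lattice vectors
$x_\gamma$ and $w$, put
$f_\gamma(\sigma)=\mathbf1_{E_\gamma}(x_\gamma+\sigma.w)$ for $\sigma\in Q_q$.
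With $g_\gamma=x_\gamma\gamma$ and $h_\sigma=\sigma.w$, one has
\begin{equation}\label{eq:intro-two-sided}
 \mathbf1_A(h_\sigma g_\gamma)=f_\gamma(\sigma),
 \qquad
 \mathbf1_A(g_\gamma h_\sigma)=f_\gamma(\gamma\sigma).
\end{equation}
A complete bound for $P_A$ makes both matrices close to matrices of small rank.
This is possible only if most of the functions $f_\gamma$ are almost invariant
under the translations of $\F_q$. On the other hand, every large finite fiber
has a boundary, where a Poincar\'e inequality rules out such invariance.
Nothing is assumed about the shape of $A$. To pass from Theorem~B to Theorem~A,
we show that a suitable finite solvable direct factor converts ordinary bounds
into the required matrix bounds.

For a locally finite group, an exhaustion by finite subgroups gives
$\kappa_p=1$. It remains to decide whether the elements can be added one at a
time.

\paragraph{Theorem C: locally finite groups
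(Theorem~\ref{thm:locally-finite}).}
Let $\Gamma$ be countably infinite and locally finite, and let $1<p<\infty$,
$p\neq2$. Some enumeration of $\Gamma$ is a Schauder basis of
$L^p(\widehat\Gamma)$ if and only if the non-abelian composition factors of the
finite subgroups of $\Gamma$ have bounded order. If this condition fails and
$p<2$, then there is a single $x\in L^p(\widehat\Gamma)$ whose Fourier series
diverges under every rearrangement.

\medskip

Bo\.zejko and Fendler \cite{BF06} proved that summation by word length on
non-abelian free groups fails when $|1/p-1/2|>1/6$; see also \cite{GPPW26}.
That result concerns one particular exhaustion. Obstructions that apply to all
exhaustions follow from the failure of approximation properties. The theorems
of Lafforgue and de la Salle \cite{LS11} and of de Laat and de la Salle
\cite{LS18} imply that $\kappa_p^{\cb}(\mathrm{SL}_n(\Z))=\infty$ for $n\geq3$
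and $p>4$, and for any given $p\neq2$ when $n$ is large. This mechanism is not
available for amenable groups. In the positive direction, Mei and
Vargas-Loaiza \cite{MV26} showed that, for hyperbolic groups and groups of
polynomial growth, every $x\in L^p(\widehat\Gamma)$ with $2\leq p<\infty$ is
the limit of its partial sums along an exhaustion that depends on $x$.

Several of our tools have well-known precedents. The use of large eigenvalue
multiplicities comes from Sarnak and Xue \cite{SX91} and Gowers \cite{Go08}.
Testing many boundary points at once after separate translations is the idea of
Meyer's lemma in \cite{Fe71}. The positive half of Theorem~C follows the
martingale approach to Vilenkin systems \cite{Yo76,DFPS01}. We do not decide
whether $\kappa_p$ is finite for free groups, and our torsion-free example
concerns completely bounded norms only.

Section~1 fixes the notation and records two tests for Fourier projections.
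Section~2 proves the lower bound for crystallographic groups. Section~3 passes
from ordinary norms to matrix norms. Section~4 contains the main theorem and
the examples, and Section~5 treats locally finite groups.

\section{Notation and Fourier projections}

All groups are discrete. We write $\tau$ for the canonical trace, so that
$\|x\|_p=\tau(|x|^p)^{1/p}$ and $\widehat x(g)=\tau(\lambda_g^*x)$. Schatten
norms $\|\cdot\|_{S_p}$ are taken with respect to the unnormalized trace $\Tr$.
The norm of $P_A$ on $L^p(\widehat\Gamma)$ is denoted by $\|P_A\|_p$. Its
completely bounded norm $\|P_A\|_{p,\cb}$ is the supremum over $n$ of the norms
of $\mathrm{id}_{M_n}\otimes P_A$ on the $L^p$-spaces of the traces
$\Tr\otimes\tau$. See \cite{PX03} for the general theory.

We use the following standard facts, each of which also holds for completely
bounded norms.
\begin{enumerate}[label=\textup{(\alph*)}]
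\item Since $P_A$ is an orthogonal projection on $L^2$, duality and
      interpolation give $\|P_A\|_p=\|P_A\|_{p'}$, where $1/p+1/p'=1$, and
      $\|P_A\|_{p_1}\leq\|P_A\|_{p}$ for $1\leq p\leq p_1\leq2$.
\item One has $\|P_{gA}\|_p=\|P_A\|_p$ for every $g\in\Gamma$.
\item If $H$ is a subgroup of $\Gamma$, then $L^p(\widehat H)$ is isometrically
      a subspace of $L^p(\widehat\Gamma)$, and the conditional expectation
      $P_H$ is a contraction. Hence $\kappa_p(H)\leq\kappa_p(\Gamma)$.
\end{enumerate}
By (a), it suffices to prove lower bounds for $p<2$. For $1\leq p<2$ we put
\[
 \alpha=\frac1p-\frac12\in\Big(0,\frac12\Big].
\]
The inequality $\|a\|_{S_2}^2\leq\|a\|_{S_\infty}^{2-p}\|a\|_{S_p}^p$ shows
that
\begin{equation}\label{eq:flat}
 \|a\|_{S_p}\leq C,\quad \|a\|_{S_\infty}\leq CD^{-1/p}
 \quad\Longrightarrow\quad
 \|a\|_{S_2}\leq CD^{-\alpha}.
\end{equation}

For $A\subset\Gamma$ and $n\geq1$, define
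\[
 s_{p,n}(A)=\frac1n\sup\Big\{
 \big\|[\mathbf1_A(g_ih_j)]_{i,j=1}^n\big\|_{S_p}:
 g_1,\ldots,g_n,h_1,\ldots,h_n\in\Gamma\Big\}.
\]
Our first test is the elementary direction of Fourier--Schur transference
\cite{NR11}:
\begin{equation}\label{eq:schur-test}
 s_{p,n}(A)\leq\|P_A\|_{p,\cb}.
\end{equation}
Indeed, the matrix $[a_{ij}\lambda_{g_ih_j}]$ is obtained from $a\otimes1$ by
multiplying on both sides by diagonal unitaries, so its norm is $\|a\|_{S_p}$.
Now apply $\mathrm{id}\otimes P_A$ to $[\lambda_{g_ih_j}]$, which has norm $n$.

The second test uses a relative form of Gowers' notion of quasirandomness.

\begin{definition}
Let $V$ be a normal subgroup of a finite group $H$. The pair $(H,V)$ is
\emph{$D$-quasirandom} if every nonzero complex representation of $H$ with no
nonzero $V$-fixed vector has dimension at least $D$.
\end{definition}

For a finite group $H$, put $\pe_H=|H|^{-1}\sum_{h\in H}\lambda_h$. This is a
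projection of trace $1/|H|$. The space $L^2(H)$ refers to the uniform
probability measure, and $\ell_2(H)$ to the counting measure.

\begin{lemma}[Finite subgroup test]\label{lem:subgroup-test}
Let $1\leq p<2$, let $(H,V)$ be $D$-quasirandom, and let $E\subset H$. If
$\varphi$ is obtained by averaging $\mathbf1_E$ over the cosets of $V$, then
\[
 \|\mathbf1_E-\varphi\|_{L^2(H)}
 \leq D^{-\alpha}\,\frac{\|P_E\pe_H\|_p}{\|\pe_H\|_p}.
\]
\end{lemma}

\begin{proof}
Regard all elements as operators on $\ell_2(H)$. Since $\pe_H$ has rank one,
the quotient on the right equals $C=\|P_E\pe_H\|_{S_p}$. Put
\[
 y=(P_E\pe_H)(1-\pe_V)
  =\frac1{|H|}\sum_{h\in H}(\mathbf1_E-\varphi)(h)\lambda_h.
\]
Then $\|y\|_{S_p}\leq C$ and $\|y\|_{S_2}=\|\mathbf1_E-\varphi\|_{L^2(H)}$. An
eigenspace of $|y|$ for a nonzero eigenvalue is invariant under right
translations and is orthogonal to the functions that are constant on the cosets
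of $V$. Its dimension is therefore at least $D$. Thus
$\|y\|_{S_\infty}\leq CD^{-1/p}$, and \eqref{eq:flat} applies.
\end{proof}

\section{Crystallographic groups and two-sided estimates}

In this section $1\leq p<2$. The first lemma is the consequence of
\eqref{eq:intro-two-sided} announced in the introduction.

\begin{lemma}[Two-sided estimate]\label{lem:two-sided}
Let $(Q,V)$ be $D$-quasirandom, and let $\Pi$ be the orthogonal projection of
$\ell_2(Q)$ onto the functions with mean zero on every coset of $V$. Suppose
that the functions $f_\gamma:Q\to[0,1]$, $\gamma\in Q$, satisfy
\[
 \big\|[f_\gamma(\sigma)]_{\gamma,\sigma}\big\|_{S_p}\leq K|Q|,
 \qquad
 \big\|[f_\gamma(\gamma\sigma)]_{\gamma,\sigma}\big\|_{S_p}\leq K|Q|.
\]
Then, for every integer $k\geq0$,
\begin{equation}\label{eq:two-sided}
 \frac1{|Q|}\Big(\sum_{\gamma\in Q}\|\Pi f_\gamma\|_{\ell_2}^2\Big)^{1/2}
 \leq\frac{2K}{(k+1)^{\alpha}}+\frac{k}{\sqrt D}.
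\end{equation}
\end{lemma}

\begin{proof}
Let $(\rho_\gamma f)(\sigma)=f(\gamma^{-1}\sigma)$, and put
$u_\gamma=\Pi f_\gamma$. Since $\Pi$ commutes with $\rho$, the matrix with rows
$u_\gamma$ and the matrix with rows $\rho_\gamma^{-1}u_\gamma$ both have
$S_p$-norm at most $K|Q|$. In each of them, all singular values after the first
$k$ are at most $K|Q|(k+1)^{-1/p}$. By the singular value decomposition and
\eqref{eq:flat}, there are orthogonal projections $R,R'\leq\Pi$ of rank at most
$k$ such that, with $R_\gamma=\rho_\gamma R\rho_\gamma^{-1}$,
\begin{equation}\label{eq:tails}
 \sum_\gamma\|(1-R')u_\gamma\|^2\leq\frac{K^2|Q|^2}{(k+1)^{2\alpha}},
 \qquad
 \sum_\gamma\|(1-R_\gamma)u_\gamma\|^2\leq\frac{K^2|Q|^2}{(k+1)^{2\alpha}}.
\end{equation}

The operator $\overline R=|Q|^{-1}\sum_\gamma R_\gamma$ commutes with $\rho$,
satisfies $0\leq\overline R\leq\Pi$, and has trace at most $k$. An eigenspace
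for a nonzero eigenvalue is a representation of $Q$ with no nonzero $V$-fixed
vector. Hence $\|\overline R\|\leq k/D$. Since $\|u_\gamma\|^2\leq|Q|$ and
$\|R'R_\gamma\|^2\leq\Tr(R'R_\gamma)$, we obtain
\begin{equation}\label{eq:overlap}
 \sum_\gamma\|R'R_\gamma u_\gamma\|^2
 \leq|Q|^2\,\Tr(R'\overline R)\leq\frac{|Q|^2k^2}{D}.
\end{equation}
Finally,
\[
 u_\gamma=(1-R')u_\gamma+R'(1-R_\gamma)u_\gamma+R'R_\gamma u_\gamma,
\]
so \eqref{eq:two-sided} follows from \eqref{eq:tails}, \eqref{eq:overlap}, and
the triangle inequality.
\end{proof}

Fix a prime $q$. Let $Q=Q_q$, and let $V\cong\F_q$ be its subgroup of
translations. A nonzero representation of $Q$ with no $V$-fixed vector contains
a nontrivial character of $V$. It then contains all $q-1$ of them, because $Q$
permutes them transitively. Thus $(Q,V)$ is $(q-1)$-quasirandom.

Let $N=\Z^{\F_q}$, with basis $(\delta_a)_{a\in\F_q}$ and action
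$\sigma.\delta_a=\delta_{\sigma(a)}$. For independent uniformly distributed
elements $v_1,v_2,\ldots$ of $\F_q$, put
\[
 X_j=\delta_{v_1}+\cdots+\delta_{v_j},
 \qquad \ell=18q-1.
\]
Let $\Sigma\subset N$ be the finite set of possible values of $X_\ell$.

\begin{lemma}[A balanced translate]\label{lem:balanced}
If $E$ is finite and $\Sigma\subset E\subset N$, then there is $y\in N$ such
that
\[
 \frac13\leq\Prob(y+X_\ell\in E)\leq\frac23 .
\]
\end{lemma}

\begin{proof}
Put $u(y)=\Prob(y+X_\ell\in E)$. For $a\in\F_q$ and $z\in N$, symmetry in the
variables $v_1,\ldots,v_{\ell+1}$ gives
\[
 \Prob(X_\ell+\delta_a=z)=q\,\Prob(X_{\ell+1}=z,\ v_{\ell+1}=a)
 =\frac{q\,z(a)}{\ell+1}\,\Prob(X_{\ell+1}=z).
\]
The variable $X_{\ell+1}(0)-X_{\ell+1}(1)$ has mean zero and variance
$2(\ell+1)/q$. Therefore, for every $y\in N$,
\[
 |u(y+\delta_0)-u(y+\delta_1)|
 \leq\frac q{\ell+1}\,\E\,|X_{\ell+1}(0)-X_{\ell+1}(1)|
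 \leq\Big(\frac{2q}{\ell+1}\Big)^{1/2}=\frac13 .
\]
Thus consecutive terms of the sequence $u(j(\delta_0-\delta_1))$, $j\geq0$,
differ by at most $1/3$. The sequence starts at $1$ because $\Sigma\subset E$,
and it is eventually $0$ because $E$ is finite. Hence it meets $[1/3,2/3]$.
\end{proof}

For $I\subset\{1,\ldots,\ell\}$, $\sigma\in Q$, and $v\in\F_q^\ell$, let
$\sigma^Iv$ be obtained by applying $\sigma$ to the coordinates of $v$ that
belong to $I$. For a function $\Phi$ on $\F_q^\ell$, put
\[
 (\mathcal A_I\Phi)(v)=\frac1q\sum_{\sigma\in V}\Phi(\sigma^Iv).
\]

\begin{lemma}[Poincar\'e inequality]\label{lem:poincare}
If $I$ is a uniformly distributed subset of $\{1,\ldots,\ell\}$, then
\[
 \E_I\|\Phi-\mathcal A_I\Phi\|_{L^2(\F_q^\ell)}^2\geq\frac12\Var(\Phi).
\]
\end{lemma}

\begin{proof}
The operator $\mathcal A_I$ fixes the character indexed by $\xi\in\F_q^\ell$ if
$\sum_{i\in I}\xi_i=0$, and annihilates it otherwise. Suppose that
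$\xi_j\neq0$. Of two sets that differ only in the element $j$, at most one has
zero sum. Thus every nontrivial character is annihilated with probability at
least $1/2$, and Parseval's identity gives the result.
\end{proof}

\begin{theorem}\label{thm:crystal}
Let $\Delta$ be a group acting on $N$ through a surjective homomorphism
$\Delta\to Q_q$, and put $\Gamma=N\rtimes\Delta$ and $n=q(q-1)$. There is a
finite set $F\subset\Gamma$ such that every finite set $A\supset F$ satisfies
\begin{equation}\label{eq:crystal}
 s_{p,n}(A)\geq\frac1{30}(q-1)^{\alpha/2},
 \qquad 1\leq p<2.
\end{equation}
In particular, $\kappa_p^{\cb}(\Gamma)\geq(q-1)^{\alpha/2}/30$.
\end{theorem}

\begin{proof}
Choose a lift $\tilde\gamma\in\Delta$ of each $\gamma\in Q$, and let
$F=\{z\tilde\gamma:z\in\Sigma,\ \gamma\in Q\}$. Let $A\supset F$ be finite, and
put
\[
 K=s_{p,n}(A),\qquad E_\gamma=\{z\in N:z\tilde\gamma\in A\}.
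\]
Each $E_\gamma$ is finite and contains $\Sigma$. By Lemma~\ref{lem:balanced},
there is $y_\gamma\in N$ for which the function
\[
 \Phi_\gamma(v)=\mathbf1_{E_\gamma}
 (y_\gamma+\delta_{v_1}+\cdots+\delta_{v_\ell}),
 \qquad v\in\F_q^\ell,
\]
has variance at least $2/9$.

For the moment, fix $v\in\F_q^\ell$ and $I\subset\{1,\ldots,\ell\}$. Define
\[
 w=\sum_{i\in I}\delta_{v_i},\qquad
 x_\gamma=y_\gamma+\sum_{i\notin I}\delta_{v_i},\qquad
 f_\gamma(\sigma)=\mathbf1_{E_\gamma}(x_\gamma+\sigma.w)
                 =\Phi_\gamma(\sigma^Iv).
\]
The elements $g_\gamma=x_\gamma\tilde\gamma$ and $h_\sigma=\sigma.w$ of
$\Gamma$ satisfy
\[
 h_\sigma g_\gamma=(x_\gamma+\sigma.w)\tilde\gamma,
 \qquad
 g_\gamma h_\sigma=(x_\gamma+(\gamma\sigma).w)\tilde\gamma .
\]
Hence \eqref{eq:intro-two-sided} holds. Since $|Q|=n$ and transposition
preserves Schatten norms, Lemma~\ref{lem:two-sided} applies with $D=q-1$. Thus
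\eqref{eq:two-sided} is valid for every choice of $v$ and $I$.

The mean of $f_\gamma$ on the coset $V\sigma$ is
$(\mathcal A_I\Phi_\gamma)(\sigma^Iv)$, and $v\mapsto\sigma^Iv$ preserves the
uniform measure. Averaging over $v$ and $I$ and using
Lemma~\ref{lem:poincare}, we get
\[
 \E_{v,I}\,\frac1{|Q|^2}\sum_\gamma\|\Pi f_\gamma\|_{\ell_2}^2
 =\frac1{|Q|}\sum_\gamma
   \E_I\|\Phi_\gamma-\mathcal A_I\Phi_\gamma\|_{L^2}^2
 \geq\frac19 .
\]
Consequently,
\[
 \frac13\leq\frac{2K}{(k+1)^\alpha}+\frac k{\sqrt{q-1}}
 \qquad\text{for all }k\geq0.
\]
Taking $k=\lfloor\sqrt{q-1}/6\rfloor$ gives
\[
 K\geq\frac{(k+1)^\alpha}{12}
  \geq\frac{(q-1)^{\alpha/2}}{12\sqrt6}
  \geq\frac{(q-1)^{\alpha/2}}{30}.
\]
The last assertion follows from \eqref{eq:schur-test}.
\end{proof}

\section{From ordinary bounds to matrix bounds}

In this section $4/3\leq p<2$. We shall obtain a substitute for
\eqref{eq:schur-test} in which the matrix units belong to the group algebra of
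a finite direct factor. For this to work, $\mathbf1_A$ must be almost constant
on the Fourier supports of these matrix units.

For a prime $r$, let $H=\F_r^3$ be the Heisenberg group, with product
\[
 (a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').
\]
Let $Z$ be its center. The irreducible representations of $H$ are the $r^2$
characters of $W=H/Z\cong\F_r^2$ and $r-1$ representations of dimension $r$. In
particular, $(H,Z)$ is $r$-quasirandom. The group $T=\F_r^\times$ acts on $H$
by $t.(a,b,c)=(ta,tb,t^2c)$, and we put
\[
 B_r=H\rtimes T.
\]
This is a finite solvable group of derived length at most $3$.

\begin{lemma}[A zero--one law]\label{lem:zero-one}
Let $K\geq1$ and $0<\eps<1/2$. There is $r_0=r_0(p,K,\eps)$ with the following
property. Let $r\geq r_0$ be prime, let $\Gamma$ be any group, and let
$A\subset\Gamma\times B_r$ be finite with $\|P_A\|_p\leq K$. Then there is
$t\in T$ such that
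\begin{equation}\label{eq:zero-one}
 \frac{|\{h\in H:(g,th)\in A\}|}{|H|}\notin[\eps,1-\eps]
 \qquad\text{for every }g\in\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
Choose $0<\eta<1$ with $2K(2\eta)^\alpha\leq\eps/8$. Put $m=|T|=r-1$, and take
$r$ so large that
\begin{equation}\label{eq:r-large}
 K^2r^{-2\alpha}\leq\frac\eps4,\qquad m>\frac8{\eps\eta^2}.
\end{equation}
Suppose that the conclusion fails. For each $t\in T$ there is then
$g_t\in\Gamma$ such that the function $f_t(h)=\mathbf1_A(g_t,th)$ on $H$ has
variance at least $\eps(1-\eps)\geq\eps/2$.

Write the dual group $\widehat W$ additively, and regard its elements as
characters of $H$. Put
\[
 c_t(\xi)=\frac1{|H|}\sum_{h\in H}f_t(h)\overline{\xi(h)},
 \qquad \xi\in\widehat W.
\]
By Lemma~\ref{lem:subgroup-test} and facts (b) and (c), the function $f_t$ is
within distance $Kr^{-\alpha}$ in $L^2(H)$ of its average over the cosets of
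$Z$. Hence
\begin{equation}\label{eq:mass}
 \frac\eps4\leq\sum_{\xi\neq0}|c_t(\xi)|^2\leq1,
 \qquad t\in T.
\end{equation}

The group $T$ acts on $\widehat W$ by $(t\xi)(h)=\xi(t^{-1}ht)$. Distinct
elements of $T$ act by distinct scalars, so the action on
$\widehat W\setminus\{0\}$ is free. By \eqref{eq:mass}, each of the sets
\[
 Y_1=\Big\{\xi\neq0:\sum_t|c_t(\xi)|^2>\eta m\Big\},
 \qquad
 Y_2=\Big\{\xi\neq0:\sum_t|c_t(t^{-1}\xi)|^2>\eta m\Big\}
\]
has at most $1/\eta$ elements. Define
\[
 \Omega_1=\{(t,\xi):\xi\neq0,\ \xi\notin Y_1\},\qquad
 \Omega_2=\{(t,\xi):\xi\neq0,\ t\xi\notin Y_2\},
\]
and let $\mu_i=\sum_{(t,\xi)\in\Omega_i}|c_t(\xi)|^2\leq m$. By freeness, at
most $\eta^{-2}$ pairs $(t,\xi)$ satisfy both $\xi\in Y_1$ and $t\xi\in Y_2$.
Therefore
\begin{equation}\label{eq:mass-split}
 \frac{\eps m}4\leq\mu_1+\mu_2+\eta^{-2}.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
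 \mu_i\leq K(2\eta)^\alpha m,\qquad i=1,2.
\end{equation}
Together with \eqref{eq:mass-split}, this gives $\eps m/8\leq\eta^{-2}$, which
contradicts \eqref{eq:r-large}.

It remains to prove \eqref{eq:claim}. For $\chi\in\widehat W$, put
\[
 \pe_\chi=\frac1{|H|}\sum_{h\in H}\chi(h)\lambda_{(e,h)},
 \qquad u_t=\lambda_{(g_t,t)}.
\]
The $\pe_\chi$ are mutually orthogonal projections of trace $1/|H|$, and
$u_t\pe_\chi u_t^*=\pe_{t\chi}$. Fix $i\in\{1,2\}$. Choose $\chi\in\widehat W$
uniformly at random, and put $\chi_t=\chi$ if $i=1$ and $\chi_t=t^{-1}\chi$ if
$i=2$. Let $(\omega_t)$ be independent variables, uniformly distributed on the
unit circle and independent of $\chi$. Define
\[
 x=\sum_t\omega_tu_t\pe_{\chi_t},\qquad
 z_t=u_t\sum_{\xi:(t,\xi)\in\Omega_i}c_t(\xi)\pe_{\chi_t+\xi},\qquad
 z=\sum_t\omega_tz_t .
\]
Terms with different values of $t$ have disjoint Fourier supports. Moreover,
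\[
 P_A(u_t\pe_{\chi_t})
 =\frac{u_t}{|H|}\sum_{h\in H}f_t(h)\chi_t(h)\lambda_{(e,h)}.
\]
Thus, for every outcome,
\begin{equation}\label{eq:pairing}
 \tau(z^*P_Ax)=\|z\|_2^2=\frac{\mu_i}{|H|},
 \qquad \|x\|_2^2=\frac m{|H|}.
\end{equation}
We have $x=x\pe_\chi$ if $i=1$ and $x=\pe_\chi x$ if $i=2$. In both cases
H\"older's inequality gives
\begin{equation}\label{eq:x-norm}
 \|x\|_p\leq|H|^{-\alpha}\|x\|_2=m^{1/2}|H|^{-1/p}.
\end{equation}

Next we estimate $\|z\|_4$. Expanding the fourth power and integrating over
$(\omega_t)$ gives
\[
 \E_\omega\|z\|_4^4
 \leq\Big\|\sum_tz_t^*z_t\Big\|_2^2+\Big\|\sum_tz_tz_t^*\Big\|_2^2,
\]
where
\[
 \sum_tz_t^*z_t=\sum_{\Omega_i}|c_t(\xi)|^2\,\pe_{\chi_t+\xi},
 \qquad
 \sum_tz_tz_t^*=\sum_{\Omega_i}|c_t(\xi)|^2\,\pe_{t\chi_t+t\xi}.
\]
Consider the first of these sums if $i=1$, and the second if $i=2$. By the
definition of $\Omega_i$, the total coefficient of each projection in this sum
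is at most $\eta m$. Its squared $L^2$-norm is therefore at most
$\eta m^2/|H|$.

In the other sum the indices are $t\chi+t\xi$ if $i=1$, and $t^{-1}\chi+\xi$ if
$i=2$. Distinct pairs with the same $t$ have distinct indices. Two pairs with
different values of $t$ have the same index for exactly one of the $r^2$
choices of $\chi$. Hence the expected squared $L^2$-norm of this sum is at most
\[
 \frac{\mu_i+\mu_i^2r^{-2}}{|H|}\leq\frac{2m}{|H|}\leq\frac{\eta m^2}{|H|}.
\]

We may thus fix an outcome with $\|z\|_4^4\leq2\eta m^2/|H|$. Since
$0<4\alpha\leq1$ and $1/p'=(1-4\alpha)/2+4\alpha/4$, we obtain
\[
 \|z\|_{p'}\leq\|z\|_2^{1-4\alpha}\|z\|_4^{4\alpha}
 \leq(2\eta)^\alpha m^{1/2}|H|^{-1/p'}.
\]
By \eqref{eq:pairing} and \eqref{eq:x-norm},
\[
 \frac{\mu_i}{|H|}\leq K\|x\|_p\|z\|_{p'}
 \leq\frac{K(2\eta)^\alpha m}{|H|},
\]
which is \eqref{eq:claim}.
\end{proof}

\begin{proposition}[Matrix bounds from a finite factor]\label{prop:transfer}
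Let $K\geq1$ and $n\geq1$. The following holds for every sufficiently large
prime $r$ and every group $\Gamma$. If $A\subset\Gamma\times B_r$ is finite,
$F\times B_r\subset A$, and $\|P_A\|_p\leq K$, then there is a finite set $A_0$
with
\[
 F\subset A_0\subset\Gamma,\qquad s_{p,n}(A_0)\leq K+1.
\]
\end{proposition}

\begin{proof}
Put $\eps=1/(4n^4)$, and assume that $r\geq\max\{r_0(p,K,\eps),4n\}$. Let $t$
be given by Lemma~\ref{lem:zero-one}, and let $A_0$ be the set of $g$ for which
the density in \eqref{eq:zero-one} exceeds $1-\eps$. Then $A_0$ is finite and
contains $F$. For every $g\in\Gamma$, the set
\[
 D_g=\{h\in H:\mathbf1_A(g,th)\neq\mathbf1_{A_0}(g)\}
\]
has at most $\eps|H|$ elements.

The algebra $\C[H]$ has $r-1$ summands isomorphic to $M_r$, of total trace
$1-1/r$. Embed $M_n$ in each of them with multiplicity $\lfloor r/n\rfloor$.
This gives a $*$-homomorphism $\pi:M_n\to\C[H]$ with
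\[
 \theta:=\tau(\pi(1))\geq\frac12,
 \qquad \|\pi(a)\|_p=(\theta/n)^{1/p}\|a\|_{S_p}.
\]
Fix $g_1,\ldots,g_n,h_1,\ldots,h_n\in\Gamma$, and let $(e_{ij})$ be the matrix
units of $M_n$. For $s\in H$ and $a\in M_n$, put
\[
 \Psi_s(a)=\sum_{i,j}a_{ij}\,\lambda_{g_ih_j}\otimes\lambda_{ts}\pi(e_{ij})
 =(1\otimes\lambda_{ts})\,U\,(1\otimes\pi(a))\,U',
\]
where $U=\sum_i\lambda_{g_i}\otimes\pi(e_{ii})$ and
$U'=\sum_j\lambda_{h_j}\otimes\pi(e_{jj})$. These are unitaries of the corner
defined by $1\otimes\pi(1)$, so
$\|\Psi_s(a)\|_p=(\theta/n)^{1/p}\|a\|_{S_p}$.

Let $J$ be the matrix with all entries equal to $1$, and let
$M=[\mathbf1_{A_0}(g_ih_j)]$. Since $p\leq2$,
\[
 \|P_A\Psi_s(J)-\Psi_s(M)\|_p
 \leq\sum_{i,j}\big\|P_{D_{g_ih_j}}\big(\lambda_s\pi(e_{ij})\big)\big\|_2 .
\]
For $D\subset H$ and $b\in\C[H]$, the mean of $\|P_D(\lambda_sb)\|_2^2$ over
$s\in H$ is $|D|\,\|b\|_2^2/|H|$. Hence the right-hand side is at most
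$n^2\sqrt\eps=1/2$ for some $s$. For this $s$ we obtain
\[
 (\theta/n)^{1/p}\|M\|_{S_p}\leq K(\theta/n)^{1/p}\,n+\frac12 .
\]
As $(\theta/n)^{1/p}\geq1/(2n)$, it follows that $\|M\|_{S_p}\leq(K+1)n$.
\end{proof}

\section{Divergence along every exhaustion}

We use the embedding theorem of B.~H.~Neumann and H.~Neumann \cite{NN59}: every
countable group $\Lambda$ embeds in a two-generator subgroup of the
unrestricted wreath product
\begin{equation}\label{eq:NN}
 (\Lambda\mathbin{\mathrm{Wr}}\Z)\mathbin{\mathrm{Wr}}\Z .
\end{equation}
If $\Lambda$ is solvable of derived length $d$, then this group is solvable of
derived length at most $d+2$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\Gamma$ be a group that contains a copy of $G_q\times B_r$ for all primes
$q$ and $r$. Then
\[
 \kappa_p(\Gamma)=\infty
 \qquad\text{for all }1\leq p<\infty,\ p\neq2.
\]
This applies to the restricted direct product
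\[
 \Lambda=\bigoplus_{q\ \mathrm{prime}}(G_q\times B_q),
\]
which is solvable of derived length at most $3$, and to a two-generator
solvable group of derived length at most $5$.
\end{theorem}

\begin{proof}
By fact (a), we may assume that $4/3\leq p<2$. Given $K\geq1$, choose a prime
$q$ with
\[
 \frac1{30}(q-1)^{\alpha/2}>K+1.
\]
Let $n=q(q-1)$, let $F\subset G_q$ be given by Theorem~\ref{thm:crystal}, and
choose $r$ as in Proposition~\ref{prop:transfer}. Suppose that a finite set
$A\subset G_q\times B_r$ contains $F\times B_r$ and satisfies
$\|P_A\|_p\leq K$. The proposition then gives a finite set $A_0\supset F$ with
$s_{p,n}(A_0)\leq K+1$, contrary to \eqref{eq:crystal}. Hence
\[
 \kappa_p(\Gamma)\geq\kappa_p(G_q\times B_r)\geq K.
\]
Since $K$ was arbitrary, $\kappa_p(\Gamma)=\infty$. The groups $G_q$ and $B_q$
have derived length at most $3$, and the two-generator group is obtained from
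\eqref{eq:NN}.
\end{proof}

\begin{corollary}[Permutational wreath products]\label{cor:wreath}
Suppose that $\Gamma$ contains $\Z^n\rtimes\Sym(n)$ for every $n$. Then
\[
 \kappa_p(\Gamma)=\kappa_p([\Gamma,\Gamma])=\infty
 \qquad\text{for all }1\leq p<\infty,\ p\neq2.
\]
\end{corollary}

\begin{proof}
The group $G_q\times B_r$ embeds in $\Z^n\rtimes\Sym(n)$ for $n=q+|B_r|$. The
commutator subgroup of $\Z^{2n}\rtimes\Sym(2n)$ contains every pair consisting
of a vector with sum zero and an even permutation. It therefore contains the
image of the embedding
\[
 (z,\sigma)\longmapsto\big((z,-z),\,\sigma\times\sigma\big)
\]
of $\Z^n\rtimes\Sym(n)$. Thus Theorem~\ref{thm:main} applies to both groups.
\end{proof}

On a left-orderable group, the sign of the order defines a Hilbert transform
that satisfies a Cotlar identity and is bounded on $L^p$ for $1<p<\infty$
\cite{GPX22}. The next corollary shows that the existence of such a transform
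does not lead to completely bounded partial sums, as it does for $\Z$.

\begin{corollary}[A left-orderable example]\label{cor:orderable}
There is a two-generator left-orderable solvable group $\Gamma$ such that
$\kappa_p^{\cb}(\Gamma)=\infty$ for all $1\leq p<\infty$, $p\neq2$.
\end{corollary}

\begin{proof}
The restricted wreath product $\Z\wr\Z$ maps onto $Q_q$: send the standard
generator of the base to $a\mapsto a+1$, and the shift to multiplication by a
primitive root. By Theorem~\ref{thm:crystal} and facts (a) and (c), the group
\[
 \Lambda_0=\bigoplus_{q\ \mathrm{prime}}\Z^{\F_q}\rtimes(\Z\wr\Z)
\]
has $\kappa_p^{\cb}(\Lambda_0)=\infty$ for $p\neq2$. It has a finite subnormal
series with torsion-free abelian factors. This property passes to unrestricted
powers, extensions, and subgroups, and hence to the two-generator group
provided by \eqref{eq:NN}. A group with such a series is solvable and
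left-orderable.
\end{proof}

\subsection{Examples}\label{subsec:examples}

The following examples complete the proof of Theorem~A.

\paragraph{Intermediate growth.}
Bartholdi and Erschler \cite[Theorem~A]{BE14} proved that a countable group
whose finitely generated subgroups have subexponential growth embeds in a
finitely generated group of subexponential growth. Every finitely generated
subgroup of the group $\Lambda$ in Theorem~\ref{thm:main} is virtually abelian.
Thus $\Lambda$ embeds in such a group $\Gamma$, and $\kappa_p(\Gamma)=\infty$
for $p\neq2$. The growth of $\Gamma$ is not polynomial. Otherwise $\Gamma$
would be virtually nilpotent by Gromov's theorem, and its subgroup $\Lambda$
would be finitely generated.

\paragraph{A finitely presented group.}
Let $X=\mathbb N\times\{1,2,3\}$. The Houghton group $\mathcal H$ consists of
the permutations of $X$ that agree with a translation on each of the three rays
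outside a finite set. It is an extension of the finitary symmetric group of $X$
by $\Z^2$, and it is finitely presented \cite{Br87}. Put
\[
 \Gamma=\Big(\bigoplus_X\Z\Big)\rtimes\mathcal H .
\]
By Cornulier's criterion \cite{Co06}, a permutational wreath product of
finitely presented groups is finitely presented if the point stabilizers are
finitely generated and there are finitely many orbits on pairs. Here the action
is $2$-transitive, and the stabilizer of the endpoint of a ray is isomorphic to
$\mathcal H$. Hence $\Gamma$ is finitely presented and elementary amenable, and
Corollary~\ref{cor:wreath} applies to it.

\paragraph{Topological full groups.}
Let $\phi$ be a minimal homeomorphism of the Cantor set, and let $[[\phi]]$ be
the group of homeomorphisms that are locally powers of $\phi$. Given $n$,
choose a nonempty clopen set $U$ such that $U,\phi U,\ldots,\phi^{n-1}U$ are
disjoint. Permuting these sets by powers of $\phi$ gives a copy of $\Sym(n)$ in
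$[[\phi]]$. The first return map to $U$, extended by the identity outside $U$,
belongs to $[[\phi]]$ and has infinite order. Together they generate
$\Z^n\rtimes\Sym(n)$. Thus Corollary~\ref{cor:wreath} applies to $[[\phi]]$ and
to its commutator subgroup. These groups are amenable by the theorem of
Juschenko and Monod \cite{JM13}. The commutator subgroup is simple, and it is
finitely generated when $\phi$ is a subshift \cite{Ma06}.

\section{A characterization for locally finite groups}

An enumeration of $\Gamma$ gives a Schauder basis of $L^p(\widehat\Gamma)$
exactly when the projections onto its initial segments are uniformly bounded.
To construct such enumerations, we need two known estimates.

The first is the noncommutative Burkholder inequality of Junge and Xu
\cite{JX03}. Let $2\leq p<\infty$, and let $(d_k)_{k\geq1}$ be a finite
martingale difference sequence with conditional expectations
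$(\mathcal E_k)_{k\geq0}$. Then $\|\sum_kd_k\|_p$ is equivalent, with constants
depending only on $p$, to
\begin{equation}\label{eq:burkholder}
 \Big(\sum_k\|d_k\|_p^p\Big)^{1/p}
 +\Big\|\sum_k\mathcal E_{k-1}(d_k^*d_k)\Big\|_{p/2}^{1/2}
 +\Big\|\sum_k\mathcal E_{k-1}(d_kd_k^*)\Big\|_{p/2}^{1/2}.
\end{equation}
The second is a special case of the spectral theorem of Berkson, Gillespie, and
Muhly \cite{BGM86}. If $\beta$ is an isometry of finite order of a UMD space,
then the sum of its eigenprojections over any arc of the unit circle has norm
bounded in terms of the UMD constant alone. For $1<p<\infty$, the UMD constant
of a noncommutative $L^p$-space is bounded in terms of $p$; see \cite{PX03}.

\begin{lemma}[Ordering a finite group]\label{lem:order}
Let $H$ be a finite group whose non-abelian composition factors have order at
most $b$. There is a total order on $H$ such that every initial segment $I$
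satisfies $\|P_I\|_p\leq C(p,b)$ for all $1<p<\infty$.
\end{lemma}

\begin{proof}
Fix a composition series $\{e\}=H_0\lhd H_1\lhd\cdots\lhd H_L=H$. Inside each
left coset $cH_k$, order the left cosets of $H_{k-1}$ as follows. If
$H_k/H_{k-1}$ is non-abelian, use any order. If it is cyclic of order $m$ and
is generated by the image of $a$, use the order
\[
 cH_{k-1},\ caH_{k-1},\ \ldots,\ ca^{m-1}H_{k-1}.
\]
Compare two distinct elements of $H$ in the smallest coset of the form $cH_k$
that contains both. This defines a total order. The set of predecessors of an
element $g$ has the form $gJ$, where $J=\bigcup_kJ_k$ and
$J_k\subset H_k\setminus H_{k-1}$ is a union of cosets of $H_{k-1}$. In the
cyclic case, these cosets form an interval of $\Z/m\Z$. By facts (a) and (b),
it suffices to bound $\|P_J\|_p$ for $p\geq2$.

Put $\mathcal E_k=P_{H_k}$ and $d_k=\mathcal E_kx-\mathcal E_{k-1}x$. The
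martingale differences of $P_Jx$ are $P_{J_k}d_k$. Since $H_{k-1}$ is normal in
$H_k$,
\[
 \mathcal E_{k-1}(d_k^*d_k)=\sum_{C}(P_Cd_k)^*(P_Cd_k),
 \qquad
 \mathcal E_{k-1}(d_kd_k^*)=\sum_{C}(P_Cd_k)(P_Cd_k)^*,
\]
where $C$ runs over $H_k/H_{k-1}$. Replacing $d_k$ by $P_{J_k}d_k$ deletes some
of these positive terms. Hence it does not increase the last two terms of
\eqref{eq:burkholder}.

For a non-abelian factor, $\|P_{J_k}d_k\|_p\leq b\|d_k\|_p$, because every
$P_C$ is a contraction. For a cyclic factor, let $\omega$ be the character of
$H_k$ with kernel $H_{k-1}$ and $\omega(a)=e^{2\pi i/m}$. The map
$\beta(\lambda_h)=\omega(h)\lambda_h$ is an isometry of finite order of
$L^p(\widehat{H_k})$, and $P_{J_k}$ is the sum of its eigenprojections over an
arc. Thus $\|P_{J_k}d_k\|_p\leq C(p)\|d_k\|_p$. Two applications of
\eqref{eq:burkholder} now give
\[
 \|P_Jx\|_p\lesssim_{p,b}\|x-\tau(x)1\|_p\leq2\|x\|_p . \qedhere
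\]
\end{proof}

\begin{theorem}\label{thm:locally-finite}
For a countably infinite locally finite group $\Gamma$, the following are
equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item The non-abelian composition factors of the finite subgroups of $\Gamma$
      have bounded order.
\item One enumeration of $\Gamma$ is a Schauder basis of $L^p(\widehat\Gamma)$
      for all $1<p<\infty$.
\item For some $1<p<\infty$ with $p\neq2$, some enumeration of $\Gamma$ is a
      Schauder basis of $L^p(\widehat\Gamma)$.
\item For some $1\leq p<2$, every $x\in L^p(\widehat\Gamma)$ has bounded
      partial sums in some enumeration, which may depend on $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textup{(i)}$\Rightarrow$\textup{(ii)}.
Write $\Gamma$ as the union of finite subgroups
$\{e\}=\Gamma_0\subset\Gamma_1\subset\cdots$, and order each $\Gamma_j$ as in
Lemma~\ref{lem:order}. List $e$ first, and then list the sets
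$\Gamma_j\setminus\Gamma_{j-1}$ successively, each in the order inherited from
$\Gamma_j$. A nonempty initial segment has the form $\Gamma_{j-1}\cup I$, where
$I$ is an initial segment of $\Gamma_j$. Its projection
\[
 P_{\Gamma_{j-1}}+P_I-P_IP_{\Gamma_{j-1}}
\]
has norm at most $1+2C(p,b)$.

\smallskip
\noindent
\textup{(ii)}$\Rightarrow$\textup{(iii)}$\Rightarrow$\textup{(iv)}.
The first implication is trivial. The second follows from fact (a), which
allows us to assume that $p<2$.

\smallskip
\noindent
\textup{(iv)}$\Rightarrow$\textup{(i)}.
Suppose that (i) fails, and fix $1\leq p<2$. Let $S$ be a non-abelian
composition factor of a finite subgroup of $\Gamma$. Choose a finite subgroup
$H$ of least order that has $S$ as a quotient. Every proper normal subgroup of
$H$ has trivial image in $S$, since otherwise it would map onto $S$. Hence the
image of any nontrivial representation of $H$ still has $S$ as a quotient. By
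Jordan's theorem, a finite subgroup of $\mathrm{GL}_d(\C)$ has an abelian
normal subgroup whose index is bounded in terms of $d$. Such a subgroup has
trivial image in $S$. Thus the least dimension of a nontrivial representation
of $H$ tends to infinity with $|S|$.

We may therefore choose nontrivial finite subgroups $H_k$ such that $(H_k,H_k)$
is $D_k$-quasirandom with $D_k^\alpha\geq k^3$. Since $\Gamma$ is infinite, we
may also choose pairwise disjoint cosets $g_kH_k$. Put
\[
 x=\sum_{k\geq1}\frac1{k^2}\,
   \frac{\lambda_{g_k}\pe_{H_k}}{\|\pe_{H_k}\|_p}\in L^p(\widehat\Gamma).
\]
Consider any enumeration of $\Gamma$. For each $k$, it has an initial segment
$A$ such that $E=g_k^{-1}A\cap H_k$ has density between $1/3$ and $2/3$ in
$H_k$. Since $P_{g_kH_k}$ is a contraction, Lemma~\ref{lem:subgroup-test} gives
\[
 \|P_Ax\|_p\geq\frac1{k^2}\,\frac{\|P_E\pe_{H_k}\|_p}{\|\pe_{H_k}\|_p}
 \geq\frac{\sqrt2}3\,\frac{D_k^\alpha}{k^2}\geq\frac{\sqrt2}3\,k .
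\]
Thus the partial sums of $x$ are unbounded in every enumeration, and (iv)
fails.
\end{proof}

\begin{example}
Every countably infinite locally finite group whose finite subgroups are
solvable satisfies the conditions of Theorem~\ref{thm:locally-finite}. The
finitary symmetric group does not. For this group and each $1\leq p<2$, there
is an element of $L^p$ whose Fourier series diverges in every order, although
its partial sums over the subgroups $\Sym(n)$ converge.
\end{example}

\begin{thebibliography}{GPPW26}

\bibitem[BE14]{BE14}
L.~Bartholdi and A.~Erschler,
\emph{Imbeddings into groups of intermediate growth},
Groups Geom. Dyn. \textbf{8} (2014), 605--620.

\bibitem[BGM86]{BGM86}
E.~Berkson, T.~A.~Gillespie, and P.~S.~Muhly,
\emph{Abstract spectral decompositions guaranteed by the Hilbert transform},
Proc. London Math. Soc. (3) \textbf{53} (1986), 489--517.

\bibitem[BF06]{BF06}
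M.~Bo\.zejko and G.~Fendler,
\emph{A note on certain partial sum operators},
Banach Center Publ. \textbf{73} (2006), 117--125.

\bibitem[Br87]{Br87}
K.~S.~Brown,
\emph{Finiteness properties of groups},
J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

\bibitem[Co06]{Co06}
Y.~de Cornulier,
\emph{Finitely presented wreath products and double coset decompositions},
Geom. Dedicata \textbf{122} (2006), 89--108.

\bibitem[DFPS01]{DFPS01}
P.~G.~Dodds, S.~V.~Ferleger, B.~de Pagter, and F.~A.~Sukochev,
\emph{Vilenkin systems and generalized triangular truncation operator},
Integral Equations Operator Theory \textbf{40} (2001), 403--435.

\bibitem[Fe71]{Fe71}
C.~Fefferman,
\emph{The multiplier problem for the ball},
Ann. of Math. (2) \textbf{94} (1971), 330--336.

\bibitem[GPPW26]{GPPW26}
A.~M.~Gonz\'alez-P\'erez, J.~Parcet, J.~P\'erez Garc\'ia, and S.~Wang,
\emph{Radial Schur multipliers on trees and the failure of Fourier--Schur
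transference}, arXiv:2610.15881.

\bibitem[GPX22]{GPX22}
A.~M.~Gonz\'alez-P\'erez, J.~Parcet, and R.~Xia,
\emph{Noncommutative Cotlar identities for groups acting on tree-like
structures}, preprint, 2022.

\bibitem[Go08]{Go08}
W.~T.~Gowers,
\emph{Quasirandom groups},
Combin. Probab. Comput. \textbf{17} (2008), 363--387.

\bibitem[JX03]{JX03}
M.~Junge and Q.~Xu,
\emph{Noncommutative Burkholder/Rosenthal inequalities},
Ann. Probab. \textbf{31} (2003), 948--995.

\bibitem[JM13]{JM13}
K.~Juschenko and N.~Monod,
\emph{Cantor systems, piecewise translations and simple amenable groups},
Ann. of Math. (2) \textbf{178} (2013), 775--787.

\bibitem[LS18]{LS18}
T.~de Laat and M.~de la Salle,
\emph{Approximation properties for noncommutative $L^p$-spaces of high rank
lattices and nonembeddability of expanders},
J. Reine Angew. Math. \textbf{737} (2018), 49--69.

\bibitem[LS11]{LS11}
V.~Lafforgue and M.~de la Salle,
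\emph{Noncommutative $L^p$-spaces without the completely bounded approximation
property}, Duke Math. J. \textbf{160} (2011), 71--116.

\bibitem[Ma06]{Ma06}
H.~Matui,
\emph{Some remarks on topological full groups of Cantor minimal systems},
Internat. J. Math. \textbf{17} (2006), 231--251.

\bibitem[MV26]{MV26}
T.~Mei and S.~Vargas-Loaiza,
\emph{Fourier rearrangements on discrete groups: $L^p$ and operator-norm
subsequence convergence}, arXiv:2609.15823.

\bibitem[NN59]{NN59}
B.~H.~Neumann and H.~Neumann,
\emph{Embedding theorems for groups},
J. London Math. Soc. \textbf{34} (1959), 465--479.

\bibitem[NR11]{NR11}
S.~Neuwirth and \'E.~Ricard,
\emph{Transfer of Fourier multipliers into Schur multipliers and sumsets in a
discrete group}, Canad. J. Math. \textbf{63} (2011), 1161--1187.

\bibitem[PX03]{PX03}
G.~Pisier and Q.~Xu,
\emph{Non-commutative $L^p$-spaces},
Handbook of the Geometry of Banach Spaces, Vol.~2, North-Holland, 2003,
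1459--1517.

\bibitem[SX91]{SX91}
P.~Sarnak and X.~Xue,
\emph{Bounds for multiplicities of automorphic representations},
Duke Math. J. \textbf{64} (1991), 207--227.

\bibitem[Yo76]{Yo76}
W.-S.~Young,
\emph{Mean convergence of generalized Walsh--Fourier series},
Trans. Amer. Math. Soc. \textbf{218} (1976), 311--320.

\end{thebibliography}

\end{document}
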